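\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[On the size of $3$-manifolds with convex boundary]{On the size of compact $3$-manifolds with convex boundary and nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X. Wang's sharp area and volume bounds, with rigidity, for compact $3$-manifolds with nonnegative Ricci curvature and principal curvatures at least one on the boundary. One integral inequality for the Neumann problem gives the topology of the boundary, both bounds and the equality case. The proof only needs the principal curvatures to be positive with product at least one, and it also bounds the total mean curvature by $8\pi$.
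\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{n},g)$ be a smooth compact connected Riemannian manifold with nonempty boundary $\Sigma$. We do not assume that $M$ is orientable. Denote by $\nu$ the outer unit normal, by $Sv=\nabla_{v}\nu$ the shape operator, by $\Pi(v,w)=\langle Sv,w\rangle$ the second fundamental form and by $H=\tr S$ the mean curvature. We write $A$ for the area of $\Sigma$ and $V$ for the volume of $M$. When $Ric\geq0$ and $\Pi\geq g|_{\Sigma}$, one expects the Euclidean unit ball to be the largest example. Wang \cite{W} conjectured that $A\leq|\mathbb{S}^{n-1}|$, and he proved the following in dimension $3$.

\begin{theorem}[{\cite[Theorem 7]{W}}]\label{wang}
If $(M^{3},g)$ has $Ric\geq0$ and $\Pi\geq g|_{\Sigma}$, then
\begin{itemize}
\item $A\leq4\pi$;
\item $V\leq4\pi/3$.
\end{itemize}
Equality in either bound forces $M$ to be isometric to the unit ball $\overline{\mathbb{B}^{3}}\subset\mathbb{R}^{3}$.
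\end{theorem}

We refer to Xia and Zheng \cite{XZ} for recent related work on isoperimetric comparison. The only earlier proof of Theorem \ref{wang} that we know is the one in \cite{W}, which combines four separate results.
\begin{itemize}
\item The eigenvalue estimate $\lambda_{1}(\Sigma)\geq2$ of C.-Y. Xia \cite{X}. It comes from a Dirichlet problem, and its equality case is settled with Obata's theorem.
\item The fact that $\Sigma$ is a sphere. It is obtained from Hodge theory on manifolds with boundary, duality and the exact sequence of $(M,\Sigma)$.
\item Hersch's inequality $\lambda_{1}(\Sigma)A\leq8\pi$ for spheres \cite{H}.
\item The inequality $\int_{\Sigma}H^{-1}\geq\frac{3}{2}V$ of Ros \cite{Ros}.
\end{itemize}

In this paper we replace the first, second and fourth of these by a single integration by parts, and from the third we keep only the choice of test functions. We prescribe the \emph{normal derivative} of a function on $M$ and obtain an inequality for arbitrary Neumann data $f$. Locally constant $f$ and $f=0$ give the topology, and $f=1$ gives the volume bound. The components of a conformal map $\Sigma\rightarrow\mathbb{S}^{2}$ give the area bound, and in the case of equality the three corresponding solutions are themselves the isometry onto the ball. No eigenvalue appears, and neither Hodge theory nor Obata's theorem is needed.

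If the map is taken to be conformal for the metric $\Pi$ instead of $g|_{\Sigma}$, the same steps prove more.

\begin{theorem}\label{main}
Suppose that $(M^{3},g)$ satisfies
\begin{itemize}
\item $Ric\geq0$ on $M$,
\item $\Pi>0$ and $\det S\geq1$ on $\Sigma$.
\end{itemize}
Then
\begin{equation}\label{chain}
6V\leq2A\leq\int_{\Sigma}H\leq8\pi.
\end{equation}
If $A=4\pi$ or $V=4\pi/3$, then $M$ is isometric to $\overline{\mathbb{B}^{3}}$.
\end{theorem}

Since $\Pi\geq g|_{\Sigma}$ implies $\Pi>0$ and $\det S\geq1$, this contains Theorem \ref{wang}.

The tools are not new. The integration by parts is Reilly's \cite{Re1}. The resulting inequality (\ref{key}) is due to Colesanti \cite{C} for Euclidean convex bodies and to Kolesnikov and Milman \cite[Theorem 1.1]{KM} for manifolds, and its case $f=1$ goes back to Reilly \cite{Re2}. The centered conformal map is Hersch's \cite{H}, and it was Wang's idea to bring Hersch's method to this problem. Our contribution is to derive the whole theorem, including the topology and the rigidity, from (\ref{key}) and its equality case, and to apply Hersch's construction to $\Pi$.

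All of these tools are proved below. Apart from Bochner's identity and elementary topology, we quote two classical facts.
\begin{itemize}
\item For smooth $\varphi$ and $\psi$ with $\int_{M}\varphi=\int_{\Sigma}\psi$, the problem $\Delta u=\varphi$, $\partial_{\nu}u=\psi$ has a solution $u\in C^{\infty}(M)$ (see \cite[Chapter 5]{T}).
\item Every smooth metric on the $2$-sphere admits a conformal diffeomorphism onto the round $\mathbb{S}^{2}$ (see \cite{J}).
\end{itemize}

Section 2 contains the inequality. In Section 3 we deduce that $\Sigma$ is a sphere, and in Section 4 we prove Theorem \ref{main}.

\section{From the Neumann problem to a boundary inequality}

From now on $n=3$, $Ric\geq0$ and $\Pi>0$. Then $\Pi$ is a Riemannian metric on $\Sigma$, and for $f\in C^{\infty}(\Sigma)$ we have
\[
|df|_{\Pi}^{2}=\langle S^{-1}\nabla^{\Sigma}f,\nabla^{\Sigma}f\rangle,
\]
where $\nabla^{\Sigma}$ is the gradient of $g|_{\Sigma}$. All integrals are taken with respect to the measures induced by $g$. We follow the argument of \cite{KM}, but carry along a closed $1$-form, which will take care of the topology.

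\begin{proposition}\label{ineq}
For every $f\in C^{\infty}(\Sigma)$,
\begin{equation}\label{key}
\int_{\Sigma}Hf^{2}\leq\int_{\Sigma}|df|_{\Pi}^{2}+\frac{2}{3V}\left(\int_{\Sigma}f\right)^{2}.
\end{equation}
Suppose that equality holds and $\int_{\Sigma}f=0$. Then for every closed $1$-form $\alpha$ on $M$ there is $u\in C^{\infty}(M)$ such that the vector field $X=\alpha^{\sharp}+\nabla u$ is parallel and
\[
X=S^{-1}\nabla^{\Sigma}f+f\nu\quad\text{along }\Sigma.
\]
\end{proposition}

\begin{proof}
Let $\alpha$ be any closed $1$-form, for instance $\alpha=0$, and put $c=\frac{1}{V}\int_{\Sigma}f$. By the divergence theorem the Neumann problem
\[
\begin{array}{ccc}
\Delta u=c-\dv\alpha^{\sharp} & \text{on} & M,\\
\partial_{\nu}u=f-\alpha(\nu) & \text{on} & \Sigma
\end{array}
\]
satisfies the compatibility condition. Let $u$ be a solution and $X=\alpha^{\sharp}+\nabla u$. Then $\nabla X$ is symmetric, $\dv X=c$, and $X=T+f\nu$ along $\Sigma$ with $T$ tangent to $\Sigma$. Let $E$ be the trace-free part of $\nabla X$. Bochner's identity
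\[
\dv(\nabla_{X}X)=\tr(\nabla X\circ\nabla X)+X(\dv X)+Ric(X,X)
\]
gives
\[
\dv(\nabla_{X}X-cX)=|E|^{2}+Ric(X,X)-\tfrac{2}{3}c^{2}.
\]
On the boundary we have
\[
\langle\nabla_{T}X,\nu\rangle=T(f)-\Pi(T,T),\qquad\langle\nabla_{\nu}X,\nu\rangle=c-\dv_{\Sigma}T-Hf,
\]
and hence
\[
\langle\nabla_{X}X-cX,\nu\rangle=T(f)-f\dv_{\Sigma}T-\Pi(T,T)-Hf^{2}.
\]
Applying the divergence theorem on $M$ and then on $\Sigma$, we get
\[
\int_{M}\left(|E|^{2}+Ric(X,X)\right)-\tfrac{2}{3}c^{2}V=\int_{\Sigma}\left(2T(f)-\Pi(T,T)-Hf^{2}\right).
\]
With $W=T-S^{-1}\nabla^{\Sigma}f$ we have $2T(f)-\Pi(T,T)=|df|_{\Pi}^{2}-\Pi(W,W)$. Therefore the right side of (\ref{key}) minus its left side equals
\[
\int_{M}\left(|E|^{2}+Ric(X,X)\right)+\int_{\Sigma}\Pi(W,W),
\]
which is nonnegative. If it vanishes, then $E=0$ and $W=0$. If also $\int_{\Sigma}f=0$, then $c=0$ and so $\nabla X=0$.
\end{proof}

\section{On the topology of the boundary}

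The following fact is known; see \cite{FL} and \cite[Corollary 1]{W}. Here it comes from the two simplest choices of $f$.

\begin{proposition}\label{sphere}
The boundary $\Sigma$ is diffeomorphic to $\mathbb{S}^{2}$.
\end{proposition}

\begin{proof}
If $\Sigma$ were disconnected, there would be a locally constant $f\not\equiv0$ with $\int_{\Sigma}f=0$. This contradicts (\ref{key}), because $H>0$. So $\Sigma$ is connected.

For $f=0$ equality holds in (\ref{key}). Given a closed $1$-form $\alpha$, Proposition \ref{ineq} yields a parallel field $\alpha^{\sharp}+\nabla u$ that vanishes on $\Sigma$, and hence everywhere. Thus $\alpha$ is exact, and $b_{1}(M)=0$. Also $b_{3}(M)=0$, since $M$ is connected with nonempty boundary. The double of $M$ is a closed $3$-manifold, so its Euler characteristic $2\chi(M)-\chi(\Sigma)$ is zero. It follows that
\[
\chi(\Sigma)=2\chi(M)=2\left(1+b_{2}(M)\right)\geq2.
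\]
The only closed connected surface with this property is the sphere.
\end{proof}

\section{On the area and the volume}

We begin with Hersch's centering lemma \cite{H} and its usual proof. The metric that defines the conformal structure need not be related to the measure.

\begin{proposition}\label{center}
There is a conformal diffeomorphism $\Phi:(\Sigma,\Pi)\rightarrow\mathbb{S}^{2}\subset\mathbb{R}^{3}$ with $\int_{\Sigma}\Phi=0$.
\end{proposition}

\begin{proof}
By Proposition \ref{sphere} and uniformization there is a conformal diffeomorphism $\Psi:(\Sigma,\Pi)\rightarrow\mathbb{S}^{2}$. For $a\in\overline{\mathbb{B}^{3}}$ and $x\in\mathbb{S}^{2}\setminus\{-a\}$ let
\[
\tau_{a}(x)=a+\frac{1-|a|^{2}}{|x+a|^{2}}\,(x+a).
\]
Expanding the square shows that $|\tau_{a}(x)|=1$. If $|a|<1$, then $\tau_{a}$ is an inversion composed with similarities, so it is a conformal diffeomorphism of $\mathbb{S}^{2}$. If $|a|=1$, then $\tau_{a}\equiv a$. By dominated convergence, $F(a)=\frac{1}{A}\int_{\Sigma}\tau_{a}\circ\Psi$ is continuous on $\overline{\mathbb{B}^{3}}$, and $F(a)=a$ on $\mathbb{S}^{2}$. As $F/|F|$ cannot be a retraction of the ball onto its boundary, $F(a)=0$ for some $|a|<1$. Take $\Phi=\tau_{a}\circ\Psi$.
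\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi=(\Phi_{1},\Phi_{2},\Phi_{3})$ be as in Proposition \ref{center}, so that $\sum_{i}d\Phi_{i}^{2}=\lambda\Pi$ for a positive function $\lambda$. Taking the trace with respect to $\Pi$, and computing the area of the image of $\Phi$, we find
\[
\sum_{i}|d\Phi_{i}|_{\Pi}^{2}=2\lambda,\qquad\int_{\Sigma}\lambda\sqrt{\det S}=4\pi.
\]
We have $H\geq2\sqrt{\det S}\geq2$. Summing (\ref{key}) over $f=\Phi_{1},\Phi_{2},\Phi_{3}$ gives
\begin{equation}\label{area}
2A\leq\int_{\Sigma}H=\sum_{i}\int_{\Sigma}H\Phi_{i}^{2}\leq2\int_{\Sigma}\lambda\leq8\pi.
\end{equation}
For $f=1$, (\ref{key}) gives $2A\leq\int_{\Sigma}H\leq2A^{2}/(3V)$, so $3V\leq A$. This proves (\ref{chain}).

If $V=4\pi/3$, then $A=4\pi$ by (\ref{chain}). So assume $A=4\pi$. Then equality holds throughout (\ref{area}). In particular $\int_{\Sigma}\lambda=A$ and $H\equiv2$, which together with $\det S\geq1$ forces $S=\mathrm{Id}$. Moreover each $\Phi_{i}$ gives equality in (\ref{key}). Proposition \ref{ineq} with $\alpha=0$ provides functions $u_{i}$ with
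\[
\nabla^{2}u_{i}=0\ \text{ on }M,\qquad\nabla u_{i}=\nabla^{\Sigma}\Phi_{i}+\Phi_{i}\nu\ \text{ on }\Sigma.
\]
As $\Sigma$ is connected, after adding constants the map $U=(u_{1},u_{2},u_{3})$ satisfies
\[
U=\partial_{\nu}U=\Phi\quad\text{on }\Sigma.
\]

The tensor $h=\sum_{i}du_{i}^{2}$ is parallel. Along $\Sigma$, for $v$ tangent to $\Sigma$, the identity $|\Phi|=1$ and the conformality of $\Phi$ give
\[
h(\nu,\nu)=1,\qquad h(\nu,v)=0,\qquad h(v,v)=\lambda|v|^{2}.
\]
The trace $1+2\lambda$ is constant, so $\lambda\equiv1$ because $\int_{\Sigma}\lambda=A$. Thus $h=g$ along $\Sigma$, and therefore on all of $M$. That is, $U:M\rightarrow\mathbb{R}^{3}$ is a local isometry.

Since $\Delta|U|^{2}=6>0$ and $|U|=1$ on $\Sigma$, we have $|U|<1$ in the interior of $M$. So $U$ restricts to a proper local diffeomorphism from the interior onto the open unit ball. This is a covering of a simply connected space by a connected one, hence a bijection. As $U|_{\Sigma}=\Phi$ is a bijection onto $\mathbb{S}^{2}$, the map $U$ is an isometry from $M$ onto $\overline{\mathbb{B}^{3}}$.
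\end{proof}

\begin{example}
For $0<\varepsilon<1$ the solid spheroid $\{\varepsilon^{-2}(x_{1}^{2}+x_{2}^{2})+x_{3}^{2}\leq1\}\subset\mathbb{R}^{3}$ has $\det S\geq1$, while its principal curvatures along the equator are $\varepsilon$ and $1/\varepsilon$. So the hypothesis of Theorem \ref{main} is strictly weaker than that of Theorem \ref{wang}. It gives no uniform positive lower bound for $\Pi$.
\end{example}

\begin{remark}
Proposition \ref{ineq} holds in every dimension, with $(n-1)/n$ in place of $2/3$. Propositions \ref{sphere} and \ref{center} need $\Sigma$ to be a surface, so the argument does not settle Wang's area conjecture for $n\geq4$.
\end{remark}

\end{document}
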